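\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bern}{\mathrm{Bernoulli}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bs}{\beta_{\mathrm{stat}}}

\title{Online Resource Sharing: Optimal Robust Guarantees\\ with and without Budget Pacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much utility an agent with fair share $\alpha$ can secure against arbitrary opponents in $T$ first-price auctions with artificial currency. Lin, Hall, Fikioris, Banerjee and Tardos secure a $2-\sqrt2$ fraction of the ideal utility by bidding from a fixed distribution. Cs\'oka recently reached the optimal limiting fraction $1-(1-\alpha)^{1/\alpha}$ with a strategy that tracks the opponents' remaining budget.

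We give an explicit pacing strategy that observes only the agent's own value and budget, and secures a fraction $1-(1-\alpha)^{1/\alpha}-O(\log(\alpha T)/(\alpha T))$ with an absolute constant. Its additive loss is $O(\log T)$ for every value distribution with finite mean. The previous general bounds were $O(\sqrt T)$ for bounded values and $o(T)$ for finite mean. We prove that a logarithmic loss is unavoidable: with public budgets, the optimal guarantee is $T\phi-c\ln T+O(1)$, where $\phi$ and $c$ are explicit and $c>0$ unless the value is deterministic. Finally, we find the exact worst-case robustness of bidding from a fixed distribution. It is $0.5936\ldots$, which closes the gap between $2-\sqrt2$ and $3/5$.
\end{abstract}

\section{Introduction}

Suppose several research groups own a telescope together. One group can use it each night, and only that group knows how much the night is worth to it. The owners do not want to charge each other money. They can instead hand out credits in proportion to their \emph{fair shares} and sell each night in a first-price auction. Before agreeing to this, a group will ask how much it can count on, whatever the others do.

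Gorokh, Banerjee and Iyer \cite{GBI} measure the answer against the agent's \emph{ideal utility}, the value of her favorite $\alpha$ fraction of the rounds, where $\alpha$ is her share. They show that she can secure half of it. Lin, Hall, Fikioris, Banerjee and Tardos \cite{LHFBT} improve this to $2-\sqrt2-O(\sqrt{\log T/T})$ over $T$ rounds. Their strategy is \emph{static}: it draws bids from one distribution until the budget runs out, and it needs no information about the other agents. They also prove that no static strategy beats $3/5$ as $\alpha\to0$.

The strongest known guarantee is due to Cs\'oka \cite{Csoka}. He assumes that budgets are public and lets the agent react to her current fraction of all remaining credits. An agent whose values have quantile function $q$ then secures $T\phi(\alpha)-o(T)$, where
\[
\phi(\alpha)=\int_0^1 q(u)\,u^{1/\alpha-1}\,du
\]
is her \emph{fair floor}. This is at least a $1-(1-\alpha)^{1/\alpha}>1-1/e$ fraction of her ideal utility. His loss term is $O(\log T)$ for a class of bounded distributions that he calls tame, $O(\sqrt T)$ for all bounded distributions, and $O(T^{(p+3)/(2p+2)})$ under a finite $p$-th moment. He also shows that the leading term is optimal, with an upper bound of $T\phi(\alpha)+O(\log T)$ for bounded values and $T\phi(\alpha)+o(T)$ in general.

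\paragraph{Our results}
The leading term is therefore known. We settle three remaining questions: whether the agent has to observe her opponents, how large the finite-horizon loss is, and what static strategies can achieve.

Our main result is \emph{Paced Robust Bidding}, a strategy whose bid depends only on the agent's current value, her own budget and the time. It secures $T\phi(\alpha)-O(\log T)$ for every distribution with finite mean (Theorem~\ref{thm:main}). For values in $[0,M]$ and $\alpha T\ge1$ the loss is at most $8M(2+\ln(\alpha T))$, with no regularity assumption. Consequently every agent can secure the fraction
\[
1-(1-\alpha)^{1/\alpha}-\frac{8\,(2+\ln(\alpha T))}{\alpha T}
\]
of her ideal utility (Corollary~\ref{cor:robust}). This error is small as soon as $\alpha T$, the number of rounds she is entitled to, is large. In comparison, the constants in \cite[Theorem~1]{Csoka} involve $1/\phi'(1)$, which has order $\alpha^{-2}$ for the worst-case distribution.

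Next, we compute the optimal guarantee with public budgets up to an additive constant (Theorem~\ref{thm:value}). For every profile of shares and every distribution with finite mean, it equals
\[
T\phi(\alpha)-c\ln T+O(1).
\]
The coefficient $c$ is explicit, and it is positive unless the value is deterministic. So for all other distributions the loss of Paced Robust Bidding has the optimal order in $T$, even among strategies that see the whole history. We do not determine the best coefficient of $\ln T$ when budgets are hidden.

Finally, we solve the static problem of \cite{LHFBT}. The best factor that static bidding achieves for all shares is the number $\bs=0.5936\ldots$ defined in \eqref{eq:bs}. Theorem~\ref{thm:staticlower} gives a bid distribution that attains it, and Theorem~\ref{thm:staticupper} gives the matching upper bound. Thus neither $2-\sqrt2$ nor $3/5$ is tight.

\paragraph{Related Work}
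The factor $1/2$ has also been obtained with reserve prices \cite{BFT} and with dynamic max-min fairness \cite{FBT}. The latter paper shows that no mechanism can promise more than $1-1/e$ for all shares. Competitive subsidies give $5/8$ in a different auction \cite{subsidies}, and robust strategies that also form an equilibrium are constructed in \cite{border}. The fair floor comes from Cs\'oka's work on prior-free mechanisms \cite{priorfree}. That it implies the optimal fraction of ideal utility is pointed out in \cite{SPEC}.

We borrow several ideas. The reduction to Bernoulli values, and the split of the static analysis according to whether the agent runs out of credits, are from \cite{LHFBT}. With linear costs, our one-round game is a first-price auction whose price is shared among the losers, as in partnership dissolution \cite{CGK}. Its use for guarantees appears in work of Cs\'oka, Pongr\'acz and Rodivilov; see \cite[Section~1.3]{Csoka}. The proof of Theorem~\ref{thm:value} follows \cite{Csoka} in propagating upper and lower barriers on the budget share. To reach constant precision we solve the one-round game exactly for nonlinear costs.

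Adjusting a multiplier to one's own spending is the idea of adaptive pacing \cite{BG}, and logarithmic losses from re-optimization are familiar in revenue management \cite{Jasin}. A pacing rule that protects the number of wins against a budgeted coalition is studied in \cite{FKKMT}. Without private values, our game is a poorman bidding game \cite{AHI}.

\section{Preliminaries}

\subsection{Model and Ideal Utility}

There are $n\ge2$ agents with positive fair shares that sum to one. One item is allocated in each of the rounds $t=1,\dots,T$. We fix one agent, with share $\alpha\in(0,1)$. Her values $V[t]\ge0$ are independent draws from a distribution $\mathcal F$ with CDF $F$, quantile function $q$ and mean $\bar v\in(0,\infty)$. We write $V[t]=q(u[t])$, where the \emph{rank} $u[t]$ is uniform on $(0,1)$. If $\mathcal F$ has atoms, she generates the rank using private randomness. Her utility $U[t]$ is $V[t]$ if she receives the item and $0$ otherwise. Her ideal utility is $v^\star=\int_{1-\alpha}^1q(u)\,du$.

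\begin{definition}
A strategy is \emph{$\beta$-robust} if $\sum_{t=1}^T\E[U[t]]\ge\beta v^\star T$ against every joint strategy of the other agents.
\end{definition}

By \cite[Lemma~1]{LHFBT}, a strategy that is $\beta$-robust for $\Bern(\alpha)$ values gives a $\beta$-robust strategy for every $\mathcal F$. The agent runs it on the values $\hat V[t]=\one\{u[t]>1-\alpha\}$ with fresh randomness, and each win with $\hat V[t]=1$ is worth $v^\star/\alpha$ in expectation. We call this the \emph{Bernoulli reduction}.

\subsection{Pseudo-market mechanism}

Each agent starts with $T$ times her share in credits, so our agent has budget $B[1]=\alpha T$. In each round the agents simultaneously submit bids that they can afford. A highest bidder receives the item and pays her bid. Our results hold for every tie-breaking rule. We write $b[t]$ and $P[t]$ for the agent's bid and payment, $b'[t]$ for the highest opposing bid, and $P'[t]$ for the total payment of the others. Note that $\sum_tP'[t]\le(1-\alpha)T$.

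\subsection{The zero-sum game and the fair floor}

We refer to the other agents together as the \emph{adversary}. They may coordinate and may know the agent's strategy and the entire past. They do not see her current value or her current randomness. Let $\OPT_T$ be the supremum of the expected total utilities that she can guarantee when all budgets are public. Our lower bounds hold even if the opponents pool their credits. Our upper bounds respect their individual budgets.

For $\kappa>-1$, $u\in(0,1]$ and $x>0$ define
\[
g(\kappa)=\int_0^1q(r)r^\kappa\,dr,\qquad
\gamma_\kappa(u)=\int_0^1q(ur)r^\kappa\,dr,\qquad
\phi(x)=g(1/x-1),
\]
and let $\phi(0)=0$. The function $\gamma_\kappa$ is nondecreasing, and $\gamma_\kappa(1)=g(\kappa)$. We use the constants
\[
k=\frac1\alpha-1,\qquad
\ell=-\frac{g(k)}{g'(k)}=\frac{\phi(\alpha)}{\alpha^2\phi'(\alpha)},\qquad
\Lambda=\ell\,\phi(\alpha).
\]
We write $y_+=\max\{y,0\}$ and $\ln_+y=(\ln y)_+$.

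\begin{lemma}\label{lem:phi}
The function $\phi$ is continuous at $0$, and it is smooth and concave on $(0,\infty)$ with $\phi'>0$. If $\mathcal F$ is a point mass then $\phi''=0$, and otherwise $\phi''<0$. Moreover:
\begin{enumerate}
\item[(a)] $\ell\ge1/\alpha=k+1$;
\item[(b)] $g(\kappa)\ge\phi(\alpha)e^{-(\kappa-k)/\ell}$ for all $\kappa\ge0$;
\item[(c)] if the values lie in $[0,M]$, then $\Lambda\le2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity and smoothness follow from dominated convergence. Substitute $q(r)=\int_0^\infty\one\{r>F(v)\}\,dv$ in $g$ and its derivatives. With $z=-\ln F(v)/x\in[0,\infty]$, this gives
\[
\frac{\phi(x)}x=\int_0^\infty(1-e^{-z})\,dv,\quad
\phi'(x)=\int_0^\infty\bigl(1-(1+z)e^{-z}\bigr)\,dv,\quad
\phi''(x)=-\frac1x\int_0^\infty z^2e^{-z}\,dv.
\]
The claims about signs follow. So does $\phi'(\alpha)\le\phi(\alpha)/\alpha$, which is (a). Part (b) is Jensen's inequality for the density $q(r)r^k/g(k)$, under which $\ln r$ has mean $-1/\ell$. For (c), the inequality $z\le\sinh z$ rearranges to $(1-e^{-z})^2\le2(1-(1+z)e^{-z})$. Cauchy--Schwarz on $[0,M]$ then gives $(\phi(\alpha)/\alpha)^2\le2M\phi'(\alpha)$.
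\end{proof}

For $\Bern(\alpha)$ values, $v^\star=\alpha$ and $\phi(\alpha)=\alpha\bigl(1-(1-\alpha)^{1/\alpha}\bigr)$.

\section{Robust Strategy Lower Bounds}\label{sec:lower}

We first solve a single auction in which credits have a price in units of utility. We then let the agent set the price of her credits according to her spending so far. The last subsection treats strategies that do not adapt.

\subsection{A one-round game}

Let $C:[0,\infty)\to[0,\infty)$ be continuously differentiable, with $C(0)=0$ and $0\le C'\le A$ for some constant $A$. In the \emph{one-round game with cost $C$}, the agent sees a uniform rank $u$ and bids $z\ge0$, while the adversary bids $z'\ge0$. The higher bid wins. The agent's payoff is $q(u)-C(z)$ if she wins and $z'$ if she loses. Ties may be broken in any way, even depending on $u$.

\begin{lemma}\label{lem:stage}
There is a continuous nondecreasing function $\xi:(0,1]\to[0,\bar v]$ such that
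\begin{equation}\label{eq:xi}
u\,\xi(u)=\int_0^u\bigl(q(r)-C(\xi(r))\bigr)\,dr.
\end{equation}
If $C(z)=\kappa z$, then $\xi=\gamma_\kappa$. Moreover:
\begin{enumerate}
\item[(a)] Bidding $\xi(u)$ gives expected payoff $\max\{z',\xi(1)\}$ against any bid $z'$.
\item[(b)] If $\inf C'>0$, the adversary has a random bid in $[0,\xi(1)]$ against which every strategy has expected payoff at most $\xi(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto Az-C(z)$ is nonnegative, nondecreasing and $A$-Lipschitz. Hence
\[
(\mathcal T\xi)(u)=\int_0^1\bigl(q(ur)+A\xi(ur)-C(\xi(ur))\bigr)r^A\,dr
\]
maps the bounded, nonnegative, nondecreasing functions on $(0,1]$ to themselves. It contracts the supremum norm by the factor $A/(A+1)$. Let $\xi$ be its fixed point. Then $u^{A+1}\xi(u)=\int_0^u(q+A\xi-C(\xi))r^A\,dr$, so $\xi$ is locally absolutely continuous and $(u\xi)'=q-C(\xi)$ almost everywhere. This gives \eqref{eq:xi}, and hence $\xi(u)\le\frac1u\int_0^uq\le\bar v$. For $C(z)=\kappa z$, take $A=\kappa$.

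For (a), let $D(u)=u(\xi(u)-z')$. The payoff is $z'+D'(u)$ if the agent wins and $z'$ if she loses. She wins where $D>0$ and loses where $D<0$, and $D'=0$ almost everywhere on $\{D=0\}$. Her expected payoff is therefore $z'+\int_0^1(D_+)'=z'+(\xi(1)-z')_+$.

For (b), the adversary bids $\xi(S)$, where $S\in(0,1]$ has the continuous CDF
\[
H(s)=\exp\Bigl(-\int_s^1\frac{C'(\xi(r))}r\,dr\Bigr).
\]
Put $\xi(0)=\xi(0+)$ and $\Pi(u,s)=\bigl(q(u)-C(\xi(s))\bigr)H(s)+\int_s^1\xi\,dH$. Fix a rank $u$ and a bid $z$. The best case for the agent is to win all ties or to lose all ties. In either case she wins exactly when $S<s$, up to a null set, for some $s$ with $s=0$ or $\xi(s)\le z$. So her payoff is at most $\Pi(u,s)$. Since $sH'=C'(\xi)H$, almost everywhere
\[
\partial_s\Pi(u,s)=\bigl(q(u)-C(\xi(s))-\xi(s)-s\xi'(s)\bigr)H'(s)=\bigl(q(u)-q(s)\bigr)H'(s).
\]
Thus $\Pi(u,s)\le\Pi(u,u)$. Finally, $\int_0^1\Pi(u,u)\,du$ is the payoff of bidding $\xi(u)$ against $\xi(S)$ when ties go to the larger of $u$ and $S$. By (a), it equals $\xi(1)$.
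\end{proof}

\subsection{The Paced Robust Bidding strategy}

With cost $\kappa z$, Lemma~\ref{lem:stage}(a) says that the bid $\gamma_\kappa(u)$ ensures
\begin{equation}\label{eq:idea}
\E[\text{utility}]\ \ge\ g(\kappa)+\kappa\,\E[\text{own payment}]-\E[\text{adversary's payment}].
\end{equation}
The coefficient of the last term does not depend on $\kappa$. If we measure credits in one fixed unit throughout the game, the sum of these terms is controlled by the adversary's initial budget. It does not matter when that budget is spent, so the agent has no need to observe it. She remains free to vary $\kappa$ to control her own spending.

Let $\bar\rho=1+k/(2\ell)$ and $m_0=\lceil\ell\bar\rho\rceil$.

\begin{tcolorbox}[colback=white]
\textbf{Paced Robust Bidding (PRB)}\\
In round $t\le T-m_0$, set
\[
\rho[t]=\min\Bigl\{\frac{B[t]}{\alpha(T-t)},\ \bar\rho\Bigr\},\qquad
\kappa[t]=2\ell\,(\bar\rho-\rho[t]),\qquad\text{and bid}\quad
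b[t]=\alpha\ell\,\rho[t]^2\,\frac{\gamma_{\kappa[t]}(u[t])}{g(\kappa[t])}.
\]
In the remaining rounds, bid $0$.
\end{tcolorbox}

An agent who is spending on schedule has $\rho[t]\approx1$ and $\kappa[t]\approx k$. If she has overspent, $\kappa[t]$ rises and her top bid falls.

\begin{theorem}\label{thm:main}
For every $\alpha$, $T$ and $\mathcal F$ with finite positive mean, PRB never bids more than the remaining budget. Against every adversary it achieves
\[
\sum_{t=1}^T\E[U[t]]\ \ge\ T\phi(\alpha)-4\Lambda\bigl(2+\ln_+(\alpha T)\bigr).
\]
If the values lie in $[0,M]$, the loss is at most $8M(2+\ln_+(\alpha T))$.
\end{theorem}

Applying the theorem to $\Bern(\alpha)$ values and using the Bernoulli reduction gives the following.

\begin{corollary}\label{cor:robust}
For every value distribution, the agent has a strategy that observes only her own value and budget and is $\beta$-robust for
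\[
\beta=1-(1-\alpha)^{1/\alpha}-\frac{8\bigl(2+\ln_+(\alpha T)\bigr)}{\alpha T}.
\]
\end{corollary}

For unbounded values, $\Lambda$ is finite but need not be bounded uniformly in $\alpha$. If a uniform bound is wanted, as in \cite{Csoka}, the agent can run PRB on the values $\min\{V[t],M\}$ at an extra cost of at most $T\,\E[(V-M)_+]$. Under a finite $p$-th moment with $p>1$, taking $M=T^{1/p}$ gives a loss of $O(T^{1/p}\log T)$ for all shares. This exponent is smaller than $(p+3)/(2p+2)$.

The loss in Theorem~\ref{thm:main} is logarithmic because, by Lemma~\ref{lem:phi}(b), $g$ lies above a parabola tangent to it at $k$ over the range of $\kappa$ that PRB uses. Replacing $g$ by this parabola in \eqref{eq:idea} leads to a potential that is piecewise quadratic in the agent's budget. With $m$ rounds left its curvature has order $1/m$, and these terms sum to a logarithm. The proof is in Appendix~\ref{app:main}.

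\subsection{The best fixed bidding distribution}\label{sec:static}

A \emph{static strategy} is given by a distribution $\mathcal D$ on an interval $[0,\bar b]$. While the agent has at least $\bar b$ credits, she bids a fresh sample $r\sim\mathcal D$ whenever $\hat V[t]=1$. In all other rounds she bids $0$. The strategy of \cite{LHFBT} takes $\mathcal D$ uniform on $[0,1+\sqrt2]$.

Let $N(y)=1+y\ln y$, so that $N(y)>y$ on $(0,1)$. Define $\bs$ by
\begin{equation}\label{eq:bs}
\frac{\bs}{1-\bs}=\min_{0<y<1}\ \frac{N(y)\,\bigl(N(y)+2-2y\bigr)}{2\,\bigl(N(y)-y\bigr)}.
\end{equation}
We check in Appendix~\ref{app:staticlower} that the minimum is attained, at some $y_*$, and that $0.5936<\bs<0.5937$. Put
\[
a_*=1-\bs,\qquad\lambda_*=a_*\bigl(1-y_*+N(y_*)\bigr),\qquad b_*=(1-y_*)/\lambda_*.
\]
Let $\mathcal D_*$ be the distribution on $[0,1/a_*]$ with
\[
\Pr(r>b)=\begin{cases}
1+\dfrac{\lambda_*-\bs}{\lambda_*}\,\ln(1-\lambda_*b)&\text{if }0\le b\le b_*,\\[6pt]
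1-a_*b&\text{if }b_*\le b\le1/a_*.
\end{cases}
\]

\begin{theorem}\label{thm:staticlower}
For every share $\alpha$ and every value distribution, the static strategy given by $\mathcal D_*$ is $\bigl(\bs-O_\alpha(1/\sqrt T)\bigr)$-robust.
\end{theorem}

To see where $\mathcal D_*$ comes from, let $G(b)=\Pr(r>b)$ and $K(b)=\E[r\one\{r>b\}]$. These are the agent's chance of winning and her expected payment against the bid $b$. The adversary can try to outbid her until time runs out, or to make her run out of credits. Both attempts leave her a fraction $\beta$ if, for some $\lambda\ge\beta$ and all $b\ge0$,
\begin{equation}\label{eq:two}
G(b)\ge1-(1-\beta)b\qquad\text{and}\qquad G(b)+(\lambda-\beta)b\ge\lambda K(b).
\end{equation}
A uniform distribution makes the first inequality tight on its whole support, but the second at only one point. The distribution $\mathcal D_*$ makes the second tight below $b_*$ and the first tight above $b_*$. The proof is in Appendix~\ref{app:staticlower}.

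\section{Robust Strategy Upper Bounds}\label{sec:upper}

We now match both lower bounds, first for static strategies and then for arbitrary ones.

\subsection{A tight upper bound for fixed bidding distributions}

\begin{theorem}\label{thm:staticupper}
Fix the shares and $\bar b$. Suppose an agent with $\Bern(\alpha)$ values uses a static strategy with a distribution $\mathcal D$ on $[0,\bar b]$, which may depend on $T$. Then the other agents can hold her to a fraction $\bs+2\alpha+o(1)$ of her ideal utility as $T\to\infty$.
\end{theorem}

Letting $\alpha\to0$ shows that the constant in Theorem~\ref{thm:staticlower} cannot be improved. The proof is in Appendix~\ref{app:staticupper}. By duality, conditions of the form \eqref{eq:two} are also necessary. The first bounds $\int_b^\infty G$ from below. The second is a differential inequality that bounds the same integral from above. The two bounds are compatible only if $\beta\le\bs$.

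\subsection{A constructive upper bound and the value of the game}

For $x\in(0,1]$, let $k_x=1/x-1$, and define
\[
\sigma^2(x)=k_x(k_x+1)\int_0^1\gamma_{k_x}(u)^2u^{k_x}\,du,\qquad
c=-\frac{\sigma^2(\alpha)\,\phi''(\alpha)}{2\,\phi'(\alpha)^2}.
\]
By Lemma~\ref{lem:phi}, $c\ge0$, with equality exactly when $\mathcal F$ is a point mass.

\begin{theorem}\label{thm:value}
For every profile of shares and every $\mathcal F$ with finite positive mean,
\[
\OPT_T=T\phi(\alpha)-c\ln T+O(1),
\]
where the implicit constant depends only on $\alpha$, $\mathcal F$ and $n$. The upper bound is enforced by one joint strategy of the other agents, which does not depend on the agent's strategy.
\end{theorem}

For $\Bern(\alpha)$ values, put $z=-\ln(1-\alpha)/\alpha$. Here $\gamma_k(u)=\alpha(1-e^{-z}u^{-1/\alpha})_+$, so $\sigma^2(\alpha)=\alpha(1-\alpha)(1-e^{-2z}-2ze^{-z})$. The coefficient becomes
\[
c_\alpha=\frac{(1-\alpha)\,z^2e^{-z}\,(1-e^{-2z}-2ze^{-z})}{2\bigl(1-(1+z)e^{-z}\bigr)^2},
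\qquad
\lim_{\alpha\to0}c_\alpha=\frac{e^2-2e-1}{2e(e-2)^2}\approx0.34.
\]
The Bernoulli reduction now gives the optimal robustness of the mechanism.

\begin{corollary}
With public budgets, the best robustness factor that is achievable for all value distributions is
\[
1-(1-\alpha)^{1/\alpha}-\frac{c_\alpha\ln T}{\alpha T}+O_{\alpha,n}(1/T).
\]
\end{corollary}

The formula for $c$ has a simple explanation. Suppose $m$ rounds remain and the agent holds a fraction $x$ of all credits, so that her position is worth about $m\phi(x)$. Under optimal play, one round changes $x$ by a random amount with variance about $\sigma^2(x)/(m\phi'(x))^2$. Since $\phi$ is concave, this costs her about $c/m$ when $x$ is near $\alpha$. The variances are summable, so $x$ does stay near $\alpha$ until the last few rounds. Appendix~\ref{app:value} gives the proof.

\appendix

\section{Deferred proofs of Section~\ref{sec:lower}}

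\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $\phi=\phi(\alpha)$. Lemma~\ref{lem:phi}(a) gives
\[
1\le\bar\rho\le\tfrac32\qquad\text{and}\qquad 1/\alpha\le m_0\le\ell+k/2+1\le2\ell.
\]
If $T\le m_0$, then $T\phi\le2\Lambda$ and there is nothing to prove. So assume $T>m_0$.

Let $R[t]=B[t]/\alpha$, $p[t]=P[t]/\alpha$ and $p'[t]=P'[t]/\alpha$. Then $R[1]=T$, $R[t+1]=R[t]-p[t]$ and $\sum_tp'[t]\le kT$. Fix $t\le T-m_0$, and abbreviate $m=T-t$, $\rho=\rho[t]$ and $\kappa=\kappa[t]$. The bid is affordable because
\[
b[t]/\alpha\le\ell\rho^2\le\ell\bar\rho\,R[t]/m\le R[t].
\]

\paragraph{One round.}
Since $\kappa=k+2\ell(1-\rho)\ge0$, Lemma~\ref{lem:phi}(b) gives $g(\kappa)\ge\phi e^{2(\rho-1)}\ge\phi\rho^2$. Hence $\eta=\phi\rho^2/g(\kappa)$ lies in $[0,1]$. Multiply all bids by $\phi/(\alpha\ell)$. The agent's bid becomes $\eta\gamma_\kappa(u[t])$, which is the bid of Lemma~\ref{lem:stage} for the quantile function $\eta q$ and the cost $\kappa z$. Conditionally on the past and on $b'[t]$, part (a) of that lemma gives
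\[
\E\Bigl[\eta U[t]-\frac{\kappa\phi}\ell\,p[t]+\frac\phi\ell\,p'[t]\Bigr]\ge\eta g(\kappa)=\phi\rho^2.
\]
Using $\eta\le1$ and taking full expectations, we obtain
\begin{equation}\label{eq:round}
\E\Bigl[\frac{U[t]}\phi+\frac{p'[t]}\ell\Bigr]\ge\E\bigl[\rho^2+2(\bar\rho-\rho)\,p[t]\bigr].
\end{equation}

\paragraph{The potential.}
For $R\ge0$ define
\[
\Psi_m(R)=\min_{0\le r\le\bar\rho}\bigl\{mr^2+2(\bar\rho-r)R\bigr\}=m\bar\rho^2-\frac{(\bar\rho m-R)_+^2}m.
\]
The minimum in $\Psi_m(R[t])$ is attained at $r=\rho$. Using the same $r$ for $\Psi_{m+1}$ shows that
\[
\Psi_{m+1}(R[t])\le\Psi_m(R[t])+\rho^2.
\]
Let $\hat\rho[t]=\min\{R[t+1]/m,\bar\rho\}\le\rho$, and let $y=\bar\rho m-R[t]$. Then $y_+=m(\bar\rho-\rho)$ and $(y+p[t])_+=m(\bar\rho-\hat\rho[t])$. These two numbers differ by at most $p[t]$, so
\[
\Psi_m(R[t])-\Psi_m(R[t+1])=\frac{(y+p[t])_+^2-y_+^2}m\le p[t]\bigl(2(\bar\rho-\rho)+\rho-\hat\rho[t]\bigr).
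\]
Since $p[t]\le\ell\bar\rho^2$, the last two displays imply
\begin{equation}\label{eq:potential}
\rho^2+2(\bar\rho-\rho)\,p[t]\ge\Psi_{m+1}(R[t])-\Psi_m(R[t+1])-\ell\bar\rho^2\bigl(\rho[t]-\hat\rho[t]\bigr).
\end{equation}

\paragraph{Summing over rounds.}
For $t<T-m_0$ we have $\hat\rho[t]\ge(1-1/m)\rho[t+1]\ge\rho[t+1]-\bar\rho/m$. Also $\hat\rho[T-m_0]\ge0$. Therefore, on every sample path,
\[
\sum_{t=1}^{T-m_0}\bigl(\rho[t]-\hat\rho[t]\bigr)\le\rho[1]+\sum_{m=m_0+1}^{T-1}\frac{\bar\rho}m\le\bar\rho\bigl(1+\ln(\alpha T)\bigr).
\]
Now substitute \eqref{eq:potential} into \eqref{eq:round} and sum over $t\le T-m_0$. The potential telescopes, with $\Psi_T(T)=(2\bar\rho-1)T=T+kT/\ell$ and $\Psi_{m_0}\le m_0\bar\rho^2$. The adversary's terms $p'[t]/\ell$ sum to at most $kT/\ell$. Hence
\[
\frac1\phi\sum_{t=1}^T\E[U[t]]\ge T-m_0\bar\rho^2-\ell\bar\rho^3\bigl(1+\ln(\alpha T)\bigr)
\ge T-\frac92\ell-\frac{27}8\ell\bigl(1+\ln(\alpha T)\bigr).
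\]
This is at least $T-4\ell(2+\ln(\alpha T))$. The bound for values in $[0,M]$ follows from Lemma~\ref{lem:phi}(c).\qed

\subsection{Proof of Theorem~\ref{thm:staticlower}}\label{app:staticlower}

\paragraph{The constant.}
For $\beta\in(0,1)$ and $a=1-\beta$, define
\[
Q_\beta(y,\lambda)=\lambda y+(\lambda-\beta)\bigl(N(y)-y\bigr)-\frac{\bigl(\lambda-a(1-y)\bigr)^2}{2a}.
\]
This is maximized over $\lambda$ at $\lambda=a(1-y+N)$, where it equals $aN(1-y+N/2)-\beta(N-y)$. The ratio in \eqref{eq:bs} tends to $3/2$ as $y\to0$ and to $\infty$ as $y\to1$, and it is below $1.4609$ at $y=0.055$. So its minimum is attained, $\bs<0.5937$, and
\begin{equation}\label{eq:equiv}
\beta\le\bs\quad\Longleftrightarrow\quad\max_\lambda Q_\beta(y,\lambda)\ge0\ \text{ for all }y\in(0,1).
\end{equation}
We will also use
\begin{equation}\label{eq:Qy}
\partial_yQ_\beta=(\lambda-\beta)\ln y+a(1-y),\qquad\partial_y^2Q_\beta=(\lambda-\beta)/y-a.
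\end{equation}

For the numerical lower bound, take $\beta=0.5936$ and $\lambda=0.726$. Then $Q_\beta$ is convex in $y$ up to $y=0.1324/0.4064$ and concave afterwards. At $y=0.055$ we have $Q_\beta>6\cdot10^{-5}$ and $|\partial_yQ_\beta|<4\cdot10^{-5}$, so $Q_\beta>0$ on the convex part. Since $Q_\beta(1,\lambda)=\lambda-\lambda^2/(2a)>0$, it is also positive on the concave part. Thus $\bs>0.5936$.

\paragraph{The distribution.}
From now on let $\beta=\bs$, $a=a_*$, $\lambda=\lambda_*$ and $y=y_*$. The smooth function $\max_\lambda Q_\beta(\cdot,\lambda)$ has its minimum value $0$ at $y_*$. Since $\partial_\lambda Q_\beta$ vanishes at $(y_*,\lambda_*)$, both $Q_\beta$ and $\partial_yQ_\beta$ vanish there. By \eqref{eq:Qy} and $N(y)>y$,
\begin{equation}\label{eq:stationary}
\lambda-\beta=\frac{a(1-y)}{-\ln y}>ay.
\end{equation}
As $1-\lambda b_*=y$, the equality shows that the two pieces of $G$ agree at $b_*$. Also $ab_*=(1-y)/(1-y+N(y))<1$. So $\mathcal D_*$ is a well-defined distribution without atoms.

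We verify \eqref{eq:two}. On $[0,b_*]$ the function $G$ is concave, and it agrees with $1-ab$ at both ends. This proves the first inequality. For the second, let $\Delta(b)=G(b)+(\lambda-\beta)b-\lambda K(b)$. Since $K'(b)=bG'(b)$,
\[
\Delta'(b)=(1-\lambda b)G'(b)+\lambda-\beta.
\]
This is zero on $(0,b_*)$. It is at least $\lambda-\beta-ay>0$ on $(b_*,1/a)$, and it is positive beyond $1/a$. So $\Delta$ is smallest at $b_*$. There $K(b_*)=b_*G(b_*)+(1-ab_*)^2/(2a)$, and \eqref{eq:stationary} gives
\[
\lambda\Delta(b_*)=\bigl(\lambda-a(1-y)\bigr)y+(\lambda-\beta)(1-y)-\frac{\bigl(\lambda-a(1-y)\bigr)^2}{2a}=Q_\beta(y,\lambda)=0.
\]

\paragraph{The repeated game.}
By the Bernoulli reduction we may assume $V[t]\sim\Bern(\alpha)$. Let $\bar b=1/a$ and $s[t]=\min\{b'[t],\bar b\}$. Let $\tau$ be the number of rounds in which $B[t]\ge\bar b$. The event $\{t\le\tau\}$ is determined before round $t$, so the agent's expected utility is at least $\E[X]$, where $X=\alpha\sum_{t\le\tau}G(s[t])$. The sums
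\[
M_1=\sum_{t\le\tau}\bigl(P[t]-\alpha K(s[t])\bigr),\qquad M_2=\sum_{t\le\tau}s[t]\,(V[t]-\alpha)
\]
are stopped martingales with increments bounded by $\bar b$. Hence $\E|M_1|$ and $\E|M_2|$ are at most $\bar b\sqrt T$.

When $V[t]=0$, the adversary pays at least $s[t]$. Thus $\sum_{t\le\tau}s[t](1-V[t])\le(1-\alpha)T$, which gives
\[
\sum_{t\le\tau}s[t]\le T+\frac{|M_2|}{1-\alpha}.
\]
If $\tau=T$, the first inequality of \eqref{eq:two} yields $X\ge\beta\alpha T-a\alpha|M_2|/(1-\alpha)$. If $\tau<T$, the agent has paid more than $\alpha T-\bar b$, and the second inequality yields
\[
X\ge\lambda\bigl(\alpha T-\bar b-|M_1|\bigr)-(\lambda-\beta)\alpha\Bigl(T+\frac{|M_2|}{1-\alpha}\Bigr).
\]
In both cases $X\ge\beta\alpha T-O_\alpha(1+|M_1|+|M_2|)$. Taking expectations completes the proof.\qed

\section{Deferred proofs of Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:staticupper}}\label{app:staticupper}

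Define $G$ and $K$ from $\mathcal D$ as in Section~\ref{sec:static}. Let $\mathcal B$ be the set of positive numbers that are not atoms of $\mathcal D$. Call a finitely supported nonnegative measure $\nu$ on $\mathcal B$ an \emph{attack} if
\[
\int b\,d\nu\le1\qquad\text{and}\qquad\max\Bigl\{\nu(\mathcal B),\int K\,d\nu\Bigr\}=1.
\]
Informally, the adversary bids $b$ in a fraction $\nu(b)$ of the rounds, and this uses up either the time or the agent's budget.

\begin{lemma}\label{lem:attack}
Let $1/2\le\beta<1$. If $\int G\,d\nu\ge\beta$ for every attack $\nu$, then $\beta\le\bs$.
\end{lemma}

\begin{proof}
Let $a=1-\beta$ and $I(b)=\int_b^\infty G$, so that $K(b)=bG(b)+I(b)$.

Every finitely supported probability measure on $\mathcal B$ with mean $1$ becomes an attack after scaling by a factor at most $1$. So the integral of $G$ against it is at least $\beta$. Hence the lower convex envelope of $G|_{\mathcal B}$ is at least $\beta$ at the point $1$. A supporting line gives $G(b)\ge\beta+s(1-b)$ on $\mathcal B$ for some $s$. Letting $b\to\infty$ and $b\to0$ shows that $0<s\le a$. Integrating,
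\begin{equation}\label{eq:Ilower}
I(b)\ge\frac12\Bigl(\frac\beta{\sqrt s}+\sqrt s\,(1-b)\Bigr)_+^2\ge\frac{(1-ab)_+^2}{2a}\qquad(b\ge0).
\end{equation}
The last step holds because the bracket is nonincreasing in $s$ for $s\le a\le\beta$.

Next, let $\nu\ne0$ be any finitely supported measure on $\mathcal B$ with $\int(b-K)\,d\nu\le0$. A positive multiple of $\nu$ is an attack, so $\int(G-\beta K)\,d\nu\ge0$. The constraint can be satisfied strictly: $K(0+)=I(0)>0$, so $b<K(b)$ for small $b$. Lagrange duality therefore gives a multiplier $\lambda-\beta\ge0$ such that $G-\beta K+(\lambda-\beta)(b-K)\ge0$ on $\mathcal B$. Equivalently,
\[
(1-\lambda b)G(b)+(\lambda-\beta)b\ge\lambda I(b)\qquad(b\in\mathcal B).
\]
Letting $b\to0$ gives $I(0)\le1/\lambda$. For almost every $b\in(0,1/\lambda)$, the same inequality reads
\[
\frac{d}{db}\,\frac{I(b)}{1-\lambda b}\le\frac{(\lambda-\beta)b}{(1-\lambda b)^2}.
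\]
Fix $y\in(0,1)$ and integrate from $0$ to $b=(1-y)/\lambda$. This gives
\[
\lambda^2I(b)\le\lambda y+(\lambda-\beta)(1-y+y\ln y).
\]
Since $\lambda\ge\beta\ge a$, \eqref{eq:Ilower} gives $\lambda^2I(b)\ge(\lambda-a(1-y))^2/(2a)$. So $Q_\beta(y,\lambda)\ge0$ for every $y$, and \eqref{eq:equiv} applies.
\end{proof}

By the lemma there is an attack $\nu$ with $\int G\,d\nu\le\bs+1/T$. We may lower all its bids to at most $\bar b+1$. By Carath\'eodory's theorem for cones, we may also assume that it has at most four atoms. The estimates below are then uniform in $\mathcal D$. The theorem is trivial for $\alpha\ge1/2$, so assume $\alpha<1/2$.

In the first phase, for each atom $b$, the adversary bids $b$ for $\lfloor(1-2\alpha)\nu(b)T\rfloor$ rounds. In the second phase it bids $0$ while $B[t]\ge\bar b$, and $1/T$ afterwards. The opponents always keep at least $\alpha T-1$ credits in total, so for large $T$ the richest of them can afford each bid. The agent wins nothing once $B[t]<\bar b$. Her expected utility in the first phase is at most $\alpha T\int G\,d\nu$.

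If $\nu(\mathcal B)=1$, the second phase has $2\alpha T+O(1)$ rounds. It is worth at most $2\alpha^2T+O(1)$ to her.

Otherwise $\int K\,d\nu=1$, and hence $\E[r]\ge1$. Unless her budget falls below $\bar b$, her spending in the first phase equals a sum of independent bounded variables with total mean $(1-2\alpha)\alpha T-O(1)$. So her expected budget after that phase is at most $2\alpha^2T+O(\sqrt T)$. In the second phase, each round with $V[t]=1$ and $B[t]\ge\bar b$ gives her utility at most $1$ and costs her $\E[r]\ge1$ in expectation. This phase is therefore worth at most $2\alpha^2T+O(\sqrt T)$.

Dividing by $v^\star T=\alpha T$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:value}}\label{app:value}

\paragraph{The budget share.}
Before each round, rescale the remaining credits so that they total $1$. Let $x$ be the agent's part, and let $x^+$ be her share after the round. If she wins with the bid $b<1$, then $x^+=(x-b)/(1-b)$. If an opponent wins with this bid, then $x^+=x/(1-b)$. For $x>0$, define the \emph{step} of the bid to be $\delta=xb/(1-b)$. It is increasing in $b$, and in terms of the step of the winning bid,
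\[
x^+=\begin{cases}x-k_x\delta&\text{if the agent wins},\\ x+\delta&\text{if an opponent wins}.\end{cases}
\]
The agent can afford the step $\delta$ if and only if $k_x\delta\le x$. We ignore affordability in the next lemma and check it afterwards.

\begin{lemma}\label{lem:step}
Fix $L\ge1$. Let $m\ge1$, and let $f\in C^3(\mathbb R)$ satisfy $m/L\le f'\le Lm$ and $|f''|,|f'''|\le Lm$. For each $x\in[\alpha/4,1]$ there is a number
\[
w_f(x)=\phi(x)+\frac{\sigma^2(x)f''(x)}{2f'(x)^2}+O(m^{-2})
\]
such that the agent can ensure $\E[U+f(x^+)]\ge f(x)+w_f(x)$. If $x<1$, the adversary can ensure the reverse inequality. Both use only steps $\delta\le L\bar v/m$. The implicit constant depends only on $L$, $\alpha$ and $\bar v$.
\end{lemma}

\begin{proof}
Describe a bid by $z=f(x+\delta)-f(x)$, and put $C(z)=f(x)-f(x-k_x\delta)$. Then $U+f(x^+)-f(x)$ is exactly the payoff of the one-round game with cost $C$, and $k_x/L^2\le C'\le k_xL^2$. Lemma~\ref{lem:stage} gives both strategies, with $w_f(x)=\xi(1)$. They use only $z\le\bar v$, and hence $\delta\le L\bar v/m$.

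It remains to estimate $\xi(1)$. For $z\le\bar v$, Taylor's theorem at $x$ gives
\[
z=f'\delta+\tfrac12f''\delta^2+O(m^{-2}),\qquad
C(z)=k_xf'\delta-\tfrac12k_x^2f''\delta^2+O(m^{-2}).
\]
In particular $\delta=z/f'+O(m^{-2})$, and
\begin{equation}\label{eq:E}
E(z):=C(z)-k_xz=-\frac{k_x(k_x+1)f''}{2f'^2}\,z^2+O(m^{-2})=O(m^{-1}).
\end{equation}
By \eqref{eq:xi}, $(u^{k_x+1}\xi)'=u^{k_x}(q-E(\xi))$ almost everywhere. Integrating,
\[
\xi(u)=\gamma_{k_x}(u)-\int_0^1E(\xi(ur))\,r^{k_x}\,dr.
\]
So $\xi=\gamma_{k_x}+O(m^{-1})$ uniformly. Substituting this and \eqref{eq:E} into the same identity at $u=1$ gives the claim.
\end{proof}

\paragraph{Two barriers.}
The derivatives of $\phi$ may be unbounded near $0$, so we first modify it. Fix smooth functions $\chi,\zeta,\psi$ on $\mathbb R$ with the following properties.
\begin{itemize}
\item $0\le\chi\le1$, with $\chi=1$ on $[\alpha/2,1]$ and $\chi=0$ outside $[\alpha/4,2]$.
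\item $\zeta$ is nonincreasing, with $\zeta=1$ on $(-\infty,\alpha/2]$ and $\zeta=0$ on $[3\alpha/4,\infty)$.
\item $\psi(x)=(x-\alpha)^2$ near $\alpha$, $\psi(x)>0$ for $x\ne\alpha$, and $\psi=1$ outside $(\alpha/2,1)$.
\end{itemize}
Let $\phi_+$ agree with $\phi$ on $[\alpha/2,1]$ and satisfy $\phi_+''=\chi\phi''$ on $\mathbb R$. Let $\phi_-=\phi_+-\bar v\zeta$. The function $\phi_+$ is concave. Both functions equal $\phi$ near $\alpha$, have bounded first three derivatives, and have slope at least $\phi'(2)>0$. Since $\phi_+-\phi$ is convex and $\phi\le\phi(1)=\bar v$ on $[0,1]$,
\[
\phi_-\le\phi\le\phi_+\ \text{ on }[0,1],\qquad\phi_-\le0\ \text{ on }[0,\alpha/2].
\]
Define
\[
f_m^\pm=m\phi_\pm\pm\sqrt m\,\psi.
\]
For a fixed $L$ and all large $m$, these functions satisfy the hypotheses of Lemma~\ref{lem:step}. Write $w_m^\pm$ for the resulting $w_f$. Uniformly on $[\alpha/4,1]$,
\[
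w_m^\pm(x)=\phi(x)-\frac{c_\pm(x)}m+O(m^{-3/2}),\qquad
c_\pm(x)=-\frac{\sigma^2(x)\phi_\pm''(x)}{2\phi_\pm'(x)^2}.
\]
We have $c_\pm(\alpha)=c$. The functions $c_\pm$ are Lipschitz on $[\alpha/4,1]$, because $0\le\gamma_\kappa\le\bar v$ and $|\partial_\kappa\gamma_\kappa|\le|g'(0)|$ for $\kappa\ge0$. Also, on $[0,1]$, $\psi(x)$ is at least a positive multiple of $(x-\alpha)^2$. So there are positive constants $\varepsilon,L_1,L_2$ such that, for large $m$ and $x\in[\alpha/4,1]$,
\begin{align}
\pm\Bigl(f_m^\pm+w_m^\pm-f_{m+1}^\pm+\frac cm\Bigr)
&=\pm(\phi-\phi_\pm)-(\sqrt{m+1}-\sqrt m)\,\psi\pm\frac{c-c_\pm}m+O(m^{-3/2})\notag\\
&\le-\frac{\varepsilon(x-\alpha)^2}{\sqrt m}+\frac{L_1|x-\alpha|}m+O(m^{-3/2})\ \le\ L_2m^{-3/2}.\label{eq:barrier}
\end{align}
The last step maximizes the quadratic in $|x-\alpha|$.

Fix $m_1$ large enough that every statement made for large $m$, above or below, holds for $m\ge m_1$. For $m\ge m_1$ let
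\[
J_m^\pm=f_m^\pm-c\sum_{j=1}^{m-1}\frac1j\pm\Bigl(L_3+L_2\sum_{j=m_1}^{m-1}j^{-3/2}\Bigr).
\]
Here $L_3\ge0$ is chosen so that $J_{m_1}^-\le0$ and $J_{m_1}^+\ge m_1\bar v$ on $[0,1]$. By \eqref{eq:barrier},
\begin{equation}\label{eq:induct}
J_m^-+w_m^-\ge J_{m+1}^-\qquad\text{and}\qquad J_m^++w_m^+\le J_{m+1}^+\qquad\text{on }[\alpha/4,1].
\end{equation}

We prove the following by induction on $m\ge m_1$. From any position with $m$ rounds left, positive total budget and share $x$, the agent can guarantee $J_m^-(x)$, and the opponents can hold her to $J_m^+(x)$. This implies the theorem, because $J_T^\pm(\alpha)=T\phi(\alpha)-c\ln T+O(1)$. The case $m=m_1$ holds by the choice of $L_3$. Suppose now that $m+1$ rounds remain.

\paragraph{The agent's strategy.}
If $x\le\alpha/2$, then $J_{m+1}^-(x)\le0$ and any strategy works. Otherwise she uses the bid of Lemma~\ref{lem:step} for $f_m^-$. It is affordable for large $m$, since $k_x\delta\le2L\bar v/(\alpha m)\le\alpha/2$. The winning bid is less than $1$, so the total budget stays positive. By induction and \eqref{eq:induct}, she obtains at least $\E[U+J_m^-(x^+)]\ge J_{m+1}^-(x)$.

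\paragraph{The opponents' strategy.}
First suppose $1-x\le(n-1)^2L\bar v/m$. Since $\phi_+(1)=\bar v$ and $\psi(1)=1$, for large $m$ we have
\[
J_{m+1}^+(x)\ge(m+1)\bar v+\tfrac12\sqrt m-O(\log m)\ge(m+1)\bar v.
\]
No strategy of the agent earns more than this in expectation.

In the remaining cases $x<1$, and the opponents will use a step $\delta\le L\bar v/m\le(1-x)/(n-1)^2$. The richest opponent, who holds at least $(1-x)/(n-1)$, places the bid, and the others bid $0$. If $x\ge1/n$, this bid is affordable:
\[
b=\frac\delta{x+\delta}\le\frac{1-x}{1+n(n-2)x}\le\frac{1-x}{n-1}.
\]
If $x<1/n$, the richest opponent holds more than $x$. If he cannot afford the prescribed bid, he bids his whole budget instead. He still wins for certain, and $x^+$ only becomes smaller. Since $J_m^+$ is increasing, we may carry out the analysis with the prescribed bid.

If $x\ge\alpha/4$, the opponents use the bid of Lemma~\ref{lem:step} for $f_m^+$. Then \eqref{eq:induct} gives $\E[U+J_m^+(x^+)]\le J_{m+1}^+(x)$.

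If $0<x<\alpha/4$, let $s=(f_m^+)'(x)$ and describe bids by $z=s\delta$. Then $U+s(x^+-x)$ is the payoff of the one-round game with cost $k_xz$. By Lemma~\ref{lem:stage}(b), the opponents can hold its expectation to $\phi(x)$ with steps $\delta\le L\bar v/m\le\alpha/4$. Both $x$ and $x^+$ then lie in $[0,\alpha/2]$, where $\psi=1$ and $f_m^+$ is concave. So for large $m$,
\[
\E[U+f_m^+(x^+)]\le f_m^+(x)+\phi(x)\le f_{m+1}^+(x)-(\sqrt{m+1}-\sqrt m)\le f_{m+1}^+(x)-\frac cm.
\]
If $x=0$, the richest opponent bids half his budget. Then $U=0$ and $x^+=0$, and the same inequalities hold. In both cases $\E[U+J_m^+(x^+)]\le J_{m+1}^+(x)$.

In each of these three cases the total budget stays positive, so the induction hypothesis applies to the next position. This completes the induction and the proof.\qed

\end{document}
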